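\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Scal}{\operatorname{Scal}}

\begin{document}

\title[Mean Curvature Flows in Rough Media]{Uniqueness for Anisotropic and Inhomogeneous Mean Curvature Flows in Rough Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the level set formulation of anisotropic and inhomogeneous mean curvature flows is well posed when the lower order term of the velocity is merely bounded, provided it is the normal component of a field whose divergence is bounded from below. For continuous coefficients, with an arbitrary modulus, we obtain the comparison principle for viscosity solutions. For measurable coefficients, we show that all approximations obeying the same bounds converge to one evolution. In particular, mean curvature flow is well posed under transport by any bounded incompressible velocity field, and in any Lipschitz metric with scalar curvature bounded from below. We also deduce the convergence of minimizing movements for a class of surface tensions which are only $C^1$ in space.
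\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is motion by curvature in a medium whose properties vary roughly with the position. We consider evolutions $t\mapsto E_t\subseteq\R^N$, $N\ge2$, which formally obey
\begin{equation}\label{law}
V=-a(x,\nu):A+Z(x,t,\nu)\cdot\nu\qquad\text{on }\bd E_t .
\end{equation}
Here $\nu$ is the outer unit normal, $V$ the normal velocity, $A$ the second fundamental form (positive on spheres), $a$ a matrix which is uniformly elliptic on $\nu^\perp$, and $Z$ a vector field. The law \eqref{law} includes the mean curvature flow of a Riemannian metric on $\R^N$. It includes the flow with surface tension $\phi$, mobility $\psi$ and forcing $f$,
\begin{equation}\label{aniso}
V=\psi(x,\nu)\big(-H^\phi+f(x,t)\big),\qquad H^\phi=\Div\big(\nabla_p\phi(x,\nu)\big),
\end{equation}
studied by Chambolle, De Gennaro and Morini \cite{CDM}. It also includes the flow
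\begin{equation}\label{drift}
V=-H+b(x,t)\cdot\nu
\end{equation}
of an interface carried by a fluid with velocity $b$, which appears in two-phase flows \cite{LST} and, with a constant forcing, in turbulent combustion \cite{Pet}.

The level set method \cite{CGG,ES} gives a unique evolution past singularities whenever a comparison principle is available. For inhomogeneous laws, the known comparison principles rest on a condition of Cauchy--Lipschitz type. The velocity is assumed to be Lipschitz in $x$ \cite{GGIS,BSS}, or to satisfy a one-sided version of this, such as a lower bound on the Ricci curvature \cite{Ilm92,HW}. The reason is that two surfaces are compared at their closest points, where the velocities must differ by at most a multiple of the distance. Thus in \cite{CDM} the minimizing movements scheme of \cite{ATW,LS} produces sub- and supersolutions under mild assumptions, but is shown to converge only when $\nabla_x\nabla_p\phi$ and $f$ are Lipschitz in $x$. For rougher coefficients there are existence results. Brakke flows solving \eqref{drift} with Sobolev $b$ are constructed in \cite{TT}. For weighted perimeters, Kr\"amer, Laux and Takasao \cite{KLT} obtain distributional and Brakke solutions for almost every level set under a semiconcavity assumption, and observe on one-dimensional profiles that shocks may form without it. To our knowledge, uniqueness for \eqref{drift} was not known even for H\"older continuous, divergence free $b$.

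We show here that no control of the full gradient of $Z$ is needed. It is enough that $Z$ be bounded and that $\Div_xZ$ be bounded from below. This resembles the theory of DiPerna--Lions and Ambrosio \cite{DL,Amb}, except that no Sobolev or $BV$ regularity is assumed. The result is an effect of curvature. For pure transport by a bounded divergence free field, solutions are not unique \cite{Dep}, and smoothing the field does not select one \cite{DG}.

The mechanism is easiest to see for \eqref{drift}. The infinitesimal distance $w$ between two neighbouring solutions satisfies, on the moving surface $\Sigma$,
\[
\bd_t^\perp w=\Delta_\Sigma w+|A|^2w+(\nu\cdot\nabla b\,\nu)\,w-b\cdot\nabla_\Sigma w .
\]
The classical theory bounds the potential $\nu\cdot\nabla b\,\nu$ pointwise. We write it instead as $\Div b-\Div_\Sigma b$. The last term is a divergence along the surface, and a Moser iteration handles it using only $\|b\|_\infty$. The term $|A|^2w$ pays for the curvature in the Michael--Simon inequality and for the errors due to the anisotropy. In this way $w$ is bounded from below through singularities. To pass from this estimate to uniqueness, we treat the scale at which $Z$ is mollified as one more parameter of the family of solutions, and show that differentiating in this parameter produces terms of the same structure.

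Several tools are classical. The approximation by graphs is that of Evans and Spruck \cite{ES}. Gradient bounds by iteration on a graph go back to \cite{LU,Eck}, and we use the iteration of Moser \cite{Mos} in the form of Alikakos \cite{Ali}. For a Riemannian metric, our splitting of the potential replaces the Ricci curvature by half the scalar curvature, as does the rearrangement of Schoen and Yau \cite{SY}.

\subsection{Main results}
Fix $T>0$ and set $P_\nu:=I-\nu\otimes\nu$. We assume that, for some $\Lambda\ge1$,
\begin{align}
&a:\R^N\times S^{N-1}\to Sym_N\text{ is $\Lambda$-Lipschitz},\qquad \Lambda^{-1}P_\nu\le a(x,\nu)\le\Lambda P_\nu,\tag{H0}\label{H0}\\
&Z:\R^N\times[0,T]\times S^{N-1}\to\R^N\text{ is Borel, $|Z|\le\Lambda$, $Z(x,t,\cdot)$ is $\Lambda$-Lipschitz},\tag{H1}\label{H1}\\
&\Div_xZ(\cdot,\cdot,\nu)\ge-\Lambda\ \text{ in }\mathcal D'(\R^N\times(0,T)),\text{ for each fixed }\nu\in S^{N-1}.\tag{H2}\label{H2}
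\end{align}
Only $F:=Z\cdot\nu$ enters the law. The superlevel sets of $u$ move by \eqref{law} when
\begin{equation}\label{LS}
\bd_tu=a(x,\nu):\nabla^2u+F(x,t,\nu)|\nabla u|,\qquad \nu=-\nabla u/|\nabla u| .
\end{equation}
Let $\mathscr C$ be the set of continuous functions on $\R^N$ which are constant outside a compact set, and put $\|u_0\|_*:=\|\nabla u_0\|_\infty+\|\nabla^2u_0\|_\infty$.

\begin{teo}[Comparison principle]\label{thm cont}
Assume \eqref{H0}--\eqref{H2}, let $F$ be continuous and let $u_0\in\mathscr C$. Let $v^-$ be a viscosity subsolution and $v^+$ a viscosity supersolution of \eqref{LS}, both spatially constant outside a compact set. If $v^-(\cdot,0)\le u_0\le v^+(\cdot,0)$, then $v^-\le v^+$. There is exactly one viscosity solution $u$ in this class with $u(\cdot,0)=u_0$, and if $u_0\in C^2$, then
\begin{equation}\label{lip}
\|\nabla u\|_{L^\infty(\R^N\times[0,T))}\le C(N,\Lambda,T)\,\|u_0\|_* .
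\end{equation}
\end{teo}

When $F$ is only measurable, we identify the solution through approximation. We call $(a_k,Z_k)$ an \emph{admissible approximation} of $(a,Z)$ if \eqref{H0}--\eqref{H2} hold with a constant independent of $k$, each $F_k:=Z_k\cdot\nu$ is continuous, $a_k\to a$ locally uniformly, and
\begin{equation}\label{conv}
\int_0^T\Big|\int_{\R^N}(F_k-F)(x,t,\nu)\varphi(x)\ud x\Big|\ud t\to0\qquad\forall\,\nu\in S^{N-1},\ \varphi\in C_c^\infty(\R^N).
\end{equation}
Mollifying $Z$ in $(x,t)$ gives an admissible approximation. Note that \eqref{conv} asks only for weak convergence in space.

\begin{teo}[Measurable coefficients]\label{thm meas}
Assume \eqref{H0}--\eqref{H2}. For every $u_0\in\mathscr C$ there is a continuous function $u$ such that, along every admissible approximation, the viscosity solutions with datum $u_0$ converge to $u$ uniformly on $\R^N\times[0,T)$. The map $u_0\mapsto u$ preserves order and commutes with continuous nondecreasing relabelings. If $u_0\in C^2$, then \eqref{lip} holds, and the solution $u^\e$ obtained by mollifying $Z$ in space at scale $\e\in(0,1]$ satisfies
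\begin{equation}\label{rate}
\|u-u^\e\|_\infty\le C(N,\Lambda,T)\,\|u_0\|_*\,\e .
\end{equation}
\end{teo}

By the usual argument \cite{CGG,ES}, the set $\{u(\cdot,t)\ge0\}$ then depends only on $\{u_0\ge0\}$, so that \eqref{law} defines a level set flow. Both theorems apply to \eqref{drift}, with or without a Lipschitz forcing, when $b\in L^\infty$ and $\Div b\ge-\Lambda$. For \eqref{drift} we also show that the limit solves the equation in the sense of Luckhaus and Sturzenhecker \cite{LS}. For $b=0$ this is due to Ullrich and Laux \cite{UL}, after \cite{ES4}.

\begin{teo}[Distributional solutions]\label{thm dist}
Let $a=P_\nu$, let $Z=b(x,t)$ satisfy \eqref{H1} and \eqref{H2}, and let $u$ be given by Theorem \ref{thm meas} with $u_0\in\mathscr C\cap C^2$. For a.e.\ $s\in\R$, the sets $E_t:=\{u(\cdot,t)>s\}$ have finite perimeter for a.e.\ $t$, and there is $H$ with $\int_0^T\int_{\bd^*E_t}(1+H^2)<\infty$ such that
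\begin{align*}
\int_0^T\!\!\int_{\bd^*E_t}P_\nu:\nabla\xi&=\int_0^T\!\!\int_{\bd^*E_t}H\,\xi\cdot\nu,\\
\int_0^T\!\!\int_{E_t}\bd_t\varphi+\int_{E_0}\varphi(\cdot,0)&=\int_0^T\!\!\int_{\bd^*E_t}(H-b\cdot\nu)\,\varphi
\end{align*}
for all fields $\xi$ and functions $\varphi$ of class $C^1_c(\R^N\times[0,T))$.
\end{teo}

We finally describe \eqref{H2} in the two other examples. A Lipschitz metric has a distributional scalar curvature \cite{LL}, whose definition is recalled in \eqref{scal}.

\begin{cor}[Scalar curvature]\label{cor scal}
Let $g$ be a Lipschitz metric on $\R^N$, uniformly equivalent to the Euclidean one, with $\Scal_g\ge-K$ in distributions. Then its mean curvature flow has the form \eqref{law} and satisfies \eqref{H0}--\eqref{H2}, with $\Lambda$ depending only on $N$, $K$ and the Lipschitz and ellipticity constants of $g$. If $C^1$ metrics $g_k$ obey these bounds uniformly and converge to $g$ locally uniformly, then their level set solutions converge uniformly to that of $g$.
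\end{cor}

\begin{cor}[Minimizing movements]\label{cor mm}
Let $\phi$ be a regular elliptic integrand and $\psi$ an anisotropy in the sense of \cite[Section 2]{CDM}, and let $f$ be bounded and continuous. Assume that $\psi$ and $\nabla_p^2\phi$ are Lipschitz in $x$, uniformly for $p\in S^{N-1}$, that $\nabla_x\nabla_p\phi$ is continuous, and that
\begin{equation}\label{laplace}
\Delta_x\phi(\cdot,\nu)-\nu\cdot\nabla f\le K\quad\text{in distributions, for each }\nu\in S^{N-1}.
\end{equation}
Then, for every $u_0\in\mathscr C$, the discrete level set flows $u_h^\pm$ of \cite{CDM} converge locally uniformly to the unique viscosity solution of the level set equation of \eqref{aniso}.
\end{cor}

For example, if $\phi=m(x)\phi_0(p)$ and $f=0$, then \cite[Theorem 1.4]{CDM} requires $m\in C^{1,1}$. Here it suffices that $m$ be $C^1$ with bounded gradient and that $\Delta m\le K$. Remark \ref{rmk sharp} shows that \eqref{H2} cannot be replaced by $\Div Z\in L^q$ for any finite $q$.

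\section{Preliminaries}

We write $\langle x\rangle:=\sqrt{1+|x|^2}$, and we omit the measure in an integral when it is clear. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $N,\Lambda,T$. Fix $\rho\in C^\infty_c(B_1)$ with $\rho\ge0$ and $\int\rho=1$, and let $\rho_\e:=\e^{-N}\rho(\cdot/\e)$. We denote by $Z^\e$ and $F^\e=Z^\e\cdot\nu$ the convolutions with $\rho_\e$ in $x$, at fixed $(t,\nu)$, and we set $Z^0:=Z$. Convolution preserves \eqref{H1} and \eqref{H2}.

\begin{defin}\label{def visc}
Let $F$ be continuous. A bounded upper semicontinuous function $v$ on $\R^N\times[0,T)$ is a \emph{viscosity subsolution} of \eqref{LS} if, whenever $\varphi$ is $C^2$ in $x$ and $C^1$ in $t$ and $v-\varphi$ has a local maximum at a point with $t>0$, the following holds at that point:
\begin{itemize}
\item[i)] if $\nabla\varphi\ne0$, then $\bd_t\varphi\le a(x,\nu):\nabla^2\varphi+F(x,t,\nu)|\nabla\varphi|$, where $\nu=-\nabla\varphi/|\nabla\varphi|$;
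\item[ii)] if $\nabla\varphi=0$ and $\nabla^2\varphi=0$, then $\bd_t\varphi\le0$.
\end{itemize}
Supersolutions are defined symmetrically, and a solution is both.
\end{defin}

By the argument of Barles and Georgelin \cite{BG}, this is equivalent to the definition by semicontinuous envelopes and to the one used in \cite{CDM}. Solutions are stable under locally uniform convergence of the functions and of the coefficients, and are invariant under continuous nondecreasing relabelings; see \cite{Gig}. We use the classical comparison principle \cite[Theorem 4.2]{GGIS} in the following form. Note that under \eqref{H0} the matrix $a^{1/2}=(a+\nu\otimes\nu)^{1/2}-\nu\otimes\nu$ is Lipschitz.

\begin{teo}\label{classical}
Assume \eqref{H0}, and let $F$ be bounded, continuous, and Lipschitz in $(x,\nu)$ uniformly in $t$. If $v^-$ is a subsolution, $v^+$ is a supersolution, and $v^-(\cdot,0)\le u_0\le v^+(\cdot,0)$ for some $u_0\in\mathscr C$, then $v^-\le v^+$.
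\end{teo}

The Michael--Simon inequality \cite{MS} states that on every smooth hypersurface $\Sigma\subset\R^{N+1}$ with mean curvature $H$, one has $\|h\|_{L^{N/(N-1)}}\le C_N\int_\Sigma(|\nabla h|+|H||h|)$ for $h\in C^1_c(\Sigma)$. Set $\mathcal E(h):=\int_\Sigma(|\nabla h|^2+H^2h^2)$. Applying the inequality to $h^2$ gives $\|h\|_{2N/(N-1)}^2\le C\|h\|_2\,\mathcal E(h)^{1/2}$. By H\"older's inequality, $\|h\|_2^{N+1}\le\|h\|_1\|h\|_{2N/(N-1)}^N$. Combining the two and using Young's inequality, we obtain
\begin{equation}\label{nash}
\|h\|_2^2\le\theta\,\mathcal E(h)+C_N\theta^{-N/2}\|h\|_1^2\qquad\forall\,\theta>0 .
\end{equation}

\subsection{The linearization of the flow}
We shall apply the following computation to graphs in $\R^{N+1}$. Points of $\R^{N+1}$ are denoted by $X$ and unit normals by $n$. On a hypersurface $\Sigma$ we write $\nabla$ for the tangential gradient, $A=\nabla n$ and $H=\operatorname{tr}A$. If $Y(X,n)$ is a smooth vector field, $D_XY$ is its derivative at fixed $n$, and $Y^\top(X):=P_nY(X,n(X))$. By the chain rule,
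\begin{equation}\label{tang}
\big|\Div_\Sigma Y^\top-P_n:D_XY\big|\le C_N\big(\|Y\|_\infty+\operatorname{Lip}_nY\big)|A| .
\end{equation}

Let $\Sigma_t^\lambda$ be a smooth two-parameter family of hypersurfaces, with normal speeds $V$ in $t$ and $w$ in $\lambda$. Let $\bd_t^\perp,\bd_\lambda^\perp$ be the derivatives along the normal motions. We recall the standard formulas
\begin{equation}\label{variations}
\bd_t^\perp w=\bd_\lambda^\perp V,\qquad\bd_\lambda^\perp n=-\nabla w,\qquad P_n(\bd_\lambda^\perp A)P_n=-\nabla^2w-wA^2 .
\end{equation}

\begin{lemma}\label{lem jacobi}
Assume that $V=-\bar a(X,n):A+\bar Z_\lambda(X,t,n)\cdot n$, where $\bar a$ and $\bar Z_\lambda$ are smooth and satisfy \eqref{H0}, \eqref{H1} in $\R^{N+1}$ with constant $C$. Then
\[
\bd_t^\perp w=\Div_\Sigma\big(\bar a\nabla w-w\bar Z_\lambda^\top\big)+\big(\bar a:A^2+\Div_X\bar Z_\lambda\big)w+\bd_\lambda\bar Z_\lambda\cdot n+\mathcal R,
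\]
where $|\mathcal R|\le C(1+|A|)(|w|+|\nabla w|)$.
\end{lemma}

\begin{proof}
We use \eqref{variations} and $\bar an=0$. The variation of the coefficient $\bar a$, and the variation of $n$ in $\bar Z_\lambda\cdot n$, give terms of the size of $\mathcal R$. Hence, up to such terms,
\[
\bd_t^\perp w=\bar a:\nabla^2w+(\bar a:A^2)\,w+(n\cdot D_X\bar Z_\lambda\,n)\,w+\bd_\lambda\bar Z_\lambda\cdot n .
\]
Since $|\nabla[\bar a(X,n(X))]|\le C(1+|A|)$, we may replace $\bar a:\nabla^2w$ by $\Div_\Sigma(\bar a\nabla w)$. Next, $n\cdot D_X\bar Z_\lambda\,n=\Div_X\bar Z_\lambda-P_n:D_X\bar Z_\lambda$. By \eqref{tang}, we may replace $w\,P_n:D_X\bar Z_\lambda$ by $w\Div_\Sigma\bar Z_\lambda^\top$, and then by $\Div_\Sigma(w\bar Z_\lambda^\top)$.
\end{proof}

\section{The approximation by graphs}

In this section $a$ and $Z$ satisfy \eqref{H0}--\eqref{H2} and are smooth, with bounded derivatives of all orders, and $u_0\in\mathscr C\cap C^\infty$. The estimates will not depend on this additional regularity.

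\subsection{The regularized scheme}
Fix a smooth function $\chi:[0,1]\to[0,1]$ with $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,1]$. Write $X=(x,z)$, $n=(n',n_{N+1})\in S^N$ and $\nu=n'/|n'|$. Extending vectors and matrices of $\R^N$ by zeros, we set
\[
\bar a(X,n):=P_n+\chi(|n'|)\big(a(x,\nu)-P_\nu\big),\qquad\bar Z(X,t,n):=\chi(|n'|)\,Z(x,t,\nu).
\]
The matrix $P_n-P_\nu$ is the projection on a unit vector orthogonal to $n$ and to $\nu^\perp\times\{0\}$. Hence $\Lambda^{-1}P_n\le\bar a\le\Lambda P_n$. The lifted coefficients are smooth, do not depend on $z$, and satisfy \eqref{H0}, \eqref{H1} with constant $C$. Moreover $\Div_X\bar Z\ge-\Lambda$, and the lift commutes with convolution in $x$.

Let $\eta>0$ and $W:=\sqrt{\eta^2+|\nabla u|^2}$. The graph $\{z=u(x,t)/\eta\}$ has upper normal $n=(-\nabla u,\eta)/W$ and normal velocity $\bd_tu/W$. It moves by $V=-\bar a:A+\bar Z^\e\cdot n$ exactly when
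\begin{equation}\label{reg}
\bd_tu+\bar Z^\e(x,t,n)\cdot\nabla u=\bar a(x,n):\nabla^2u,\qquad u(\cdot,0)=u_0 .
\end{equation}
This equation is uniformly parabolic as long as $\nabla u$ is bounded, because $\bar a\,\xi\cdot\xi\ge\Lambda^{-1}n_{N+1}^2|\xi|^2$ for $\xi\in\R^N\times\{0\}$. By the standard theory \cite{LSU}, for each $\e\in[0,1]$ it has a unique bounded solution $u^\e$, with bounded derivatives on compact subintervals of a maximal time interval. The solution continues as long as $\nabla u^\e$ stays bounded, it depends smoothly on $\e$, and $|u^\e|\le\|u_0\|_\infty$.

\subsection{A lower bound on Jacobi fields}
The following lemma contains the main estimate. For $X_0\in\R^{N+1}$ we set $\zeta_{X_0}(X):=e^{-\langle X-X_0\rangle}$.

\begin{lemma}\label{lem lower}
Let $K\ge1$ and $\tau\le T$. Let $\Sigma_t$, $t\in[0,\tau]$, be the graphs of a smooth function with bounded derivatives, with normal velocity $|V|\le K(1+|A|)$. Let $w$, $\bar a$, $Y$ be a function, a symmetric matrix field and a tangent vector field on $\Sigma_t$, all smooth and bounded with their derivatives. Assume that $\inf w>0$, $K^{-1}P_n\le\bar a\le KP_n$, $|Y|\le Kw$, and
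\begin{equation}\label{super}
\bd_t^\perp w\ge\Div_\Sigma(\bar a\nabla w+Y)+K^{-1}|A|^2w-K(1+|A|)(w+|\nabla w|).
\end{equation}
Assume also that
\begin{equation}\label{init}
w\ge K^{-1}\ \text{ on }\Sigma_0,\qquad\sup_{X_0}\int_{\Sigma_0}\zeta_{X_0}w^{-1}\le K .
\end{equation}
Then $w\ge c_0$ on $\Sigma_t$ for all $t\in[0,\tau]$, where $c_0=c_0(N,K,T)\in(0,\frac12]$.
\end{lemma}

\begin{proof}
In this proof the constants depend on $N,K,T$. Fix $X_0$ and $p\ge1$, and set
\[
\zeta:=\zeta_{X_0},\qquad\ell:=|\nabla w|/w,\qquad I_p(t):=\int_{\Sigma_t}\zeta w^{-p}.
\]
The exponential decay of $\zeta$ justifies the integrations by parts below, as well as the use of \eqref{nash}.

\noindent\textbf{Step 1.} We prove an energy inequality. By the first variation of the area,
\[
I_p'=-p\int_{\Sigma_t}\zeta w^{-p-1}\bd_t^\perp w+\int_{\Sigma_t}w^{-p}\,V\,(D\zeta\cdot n+\zeta H).
\]
Since $|D\zeta|\le\zeta$, the last integral is at most $C\int\zeta w^{-p}(1+|A|^2)$. In the first one we insert \eqref{super}. The divergence term gives
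\begin{multline*}
p\int w^{-p-1}\Big(\nabla\zeta-(p+1)\zeta\frac{\nabla w}{w}\Big)\cdot(\bar a\nabla w+Y)\\
\le\int\zeta w^{-p}\Big[pK(\ell+1)-\frac{p(p+1)}{K}\ell^2+p(p+1)K\ell\Big].
\end{multline*}
Collecting all terms,
\[
I_p'\le\int\zeta w^{-p}\Big[-\frac{p^2}{K}\ell^2-\frac pK|A|^2+C\big(p^2\ell+p\ell|A|+p|A|+|A|^2+p\big)\Big].
\]
By Young's inequality,
\[
Cp^2\ell\le\frac{p^2\ell^2}{4K}+C'p^2,\qquad Cp\ell|A|\le\frac{p^2\ell^2}{4K}+C'|A|^2,\qquad Cp|A|\le|A|^2+C'p^2 .
\]
The positive multiples of $|A|^2$ so produced do not depend on $p$. Hence there is $p_0=p_0(N,K)\ge2$ such that, for $p\ge p_0$,
\[
I_p'+\frac1{2K}\int\zeta w^{-p}\big(p^2\ell^2+|A|^2\big)\le Cp^2I_p .
\]
Let $h:=\zeta^{1/2}w^{-p/2}$. Then $I_p=\|h\|_2^2$ and $|\nabla h|\le\frac12(1+p\ell)h$. As $H^2\le N|A|^2$, we get
\begin{equation}\label{energy}
I_p'+c\,\mathcal E(h)\le Cp^2I_p\qquad\text{for }p\ge p_0 .
\end{equation}

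\noindent\textbf{Step 2.} We iterate. Let $M_p$ be the supremum of $I_p(t)$ over $t\in[0,\tau]$ and $X_0$. By \eqref{init} we have $I_p(0)\le K^p$, so \eqref{energy} and Gronwall's lemma give $M_{p_0}\le C$. Next, we apply \eqref{nash} with $\theta$ a small multiple of $p^{-2}$, and deduce from \eqref{energy} that
\[
I_p'\le-I_p+Cp^{N+2}\|h\|_1^2 .
\]
We have $\zeta_{X_0}^{1/2}(X)\le C\int_{\R^{N+1}}\zeta_{X_0}^{1/2}(X_1)\,\zeta_{X_1}(X)\ud X_1$, as one sees by restricting the integral to $|X_1-X|\le1$. Since $\zeta_{X_0}^{1/2}$ is integrable on $\R^{N+1}$, this gives $\|h\|_1\le CM_{p/2}$. Therefore
\[
M_p\le\max\big\{K^p,\ Cp^{N+2}M_{p/2}^2\big\}\qquad\text{for }p\ge p_0,
\]
with $C\ge1$. Let $p_j:=2^jp_0$ and $m_j:=\max\{K,M_{p_j}^{1/p_j}\}$. Then $m_j\le(Cp_j^{N+2})^{1/p_j}m_{j-1}$, and the product of these factors converges. Thus $\sup_jm_j\le C$. Since $w$ is continuous, $\sup w^{-1}\le\sup_jm_j\le C$.
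\end{proof}

\subsection{Uniform estimates}
We now bound the derivatives of $u^\e$ both in $x$ and in the mollification scale.

\begin{prop}\label{prop main}
Let $0<\eta\le\|u_0\|_*$. For every $\e\in[0,1]$, the solution of \eqref{reg} exists on $[0,T]$ and satisfies, with $L:=C(N,\Lambda,T)\|u_0\|_*$,
\[
|\nabla u^\e|\le L,\qquad|u^\e-u^0|\le L\e,\qquad|u^\e(x,t)-u^\e(x,s)|\le L|t-s|^{1/2}.
\]
\end{prop}

\begin{proof}
The equation is invariant under $(u,\eta)\mapsto(\kappa u,\kappa\eta)$ for $\kappa>0$, so we may assume $\|u_0\|_*=1$.

\noindent\textbf{Step 1.} We compute the derivative of $\bar Z^\e$ in $\e$. Let $k_\e(y):=\rho_\e(y)\,y/\e$. Then $\bd_\e\rho_\e=-\Div k_\e$ and $|k_\e|\le\rho_\e$. For fixed $(t,n)$ define
\[
\mu:=\Div_X\bar Z^\e+\Lambda\ge0,\qquad\Psi:=(k_\e\cdot n)*\bar Z-k_\e*(\bar Z\cdot n),\qquad\sigma:=-(k_\e\cdot n)*\Div_X\bar Z ,
\]
where the convolutions are in $x$. Taking the divergence of $\Psi$ we find
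\begin{equation}\label{deps}
\bd_\e\bar Z^\e\cdot n=\Div_X\Psi+\sigma .
\end{equation}
Since $|\Div_X\bar Z|\le\Div_X\bar Z+2\Lambda$, we have $|\sigma|\le\mu+\Lambda$. The field $\Psi$ is bounded by $C$ and is $C$-Lipschitz in $n$. Moreover $\Psi\cdot n=0$ for all $X$, so that $\Div_X\Psi=P_n:D_X\Psi$. By \eqref{tang}, along any hypersurface,
\begin{equation}\label{psi}
|\Div_X\Psi-\Div_\Sigma\Psi^\top|\le C|A| .
\end{equation}

\noindent\textbf{Step 2.} We construct a Jacobi field. Let either $\delta=0$, or $\delta\in\R$ and $\e\in(0,1)$. For $\lambda$ near $0$, let $\Sigma_t^\lambda$ be the graph of $(u^{\e+\delta\lambda}+\lambda)/\eta$. Since the coefficients do not depend on $z$, these graphs move as in Lemma \ref{lem jacobi}, with $\bar Z_\lambda=\bar Z^{\e+\delta\lambda}$. At $\lambda=0$ the normal speed in $\lambda$ is
\[
w=\frac{1+\delta\,\bd_\e u^\e}{W}.
\]
Consider a time interval $[0,\tau]$ on which $w\ge|\delta|$. There $\mu w+\delta\sigma\ge-\Lambda w$. Hence Lemma \ref{lem jacobi}, \eqref{deps} and \eqref{psi} show that \eqref{super} holds with
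\[
Y:=-w(\bar Z^\e)^\top+\delta\,\Psi^\top,\qquad|Y|\le Cw,
\]
and with $K$ depending only on $N$ and $\Lambda$.

We check \eqref{init}. At $t=0$ we have $w=1/W\ge1/\sqrt2$. For $X_0=(x_0,z_0)$ let
\[
\omega(x):=e^{-\langle x-x_0\rangle/2},\qquad\Theta(z):=\int_{z_0}^ze^{-|s-z_0|/2}\ud s .
\]
Then $\zeta_{X_0}(x,z)\le\omega(x)\Theta'(z)$, $\Theta'\le1$ and $|\Theta|\le2$. The area element of $\Sigma_0$ is $(W/\eta)\ud x$. Therefore
\begin{align*}
\int_{\Sigma_0}\zeta_{X_0}w^{-1}&\le\frac1\eta\int_{\R^N}\omega\,\Theta'(u_0/\eta)\big(\eta^2+|\nabla u_0|^2\big)\\
&\le\eta\int_{\R^N}\omega-\int_{\R^N}\Theta(u_0/\eta)\Div(\omega\nabla u_0)\le C .
\end{align*}
Thus Lemma \ref{lem lower} applies, with a constant $c_0$ independent of $\eta,\e,\delta,\tau$.

\noindent\textbf{Step 3.} We conclude. First take $\delta=0$. On each compact subinterval of the existence interval we have $\inf w>0$, and so $W\le1/c_0$. This proves existence on $[0,T]$ and the gradient bound.

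Now take $\delta=\pm c_0/2$. Initially $w>|\delta|$. Let $[0,\tau]$ be the largest subinterval of $[0,T]$ on which $w\ge|\delta|$. By Lemma \ref{lem lower}, $w\ge2|\delta|$ on it. Since $w$ is uniformly continuous in $(x,t)$, it follows that $\tau=T$. In particular $1\pm\frac{c_0}2\bd_\e u^\e>0$. Hence $|\bd_\e u^\e|\le2/c_0$, which gives the second bound.

Finally, for $r\in(0,1]$ and $t\ge s$, the maximum principle bounds $u^\e$ between the functions
\[
u^\e(x_0,s)\pm c_0^{-1}\big(\sqrt{|x-x_0|^2+r^2}+C(t-s)/r\big).
\]
Evaluating at $x=x_0$ with $r=\min\{1,|t-s|^{1/2}\}$ gives the third bound.
\end{proof}

\section{Viscosity solutions}

From now on $a$ and $Z$ satisfy only \eqref{H0}--\eqref{H2}.

\subsection{Proof of Theorem \ref{thm cont}}
Assume first that $u_0\in\mathscr C\cap C^2$ is not constant, and let $L=C\|u_0\|_*$.

\noindent\textbf{Step 1.} We construct a Lipschitz solution. Extend $Z$ to all times by even reflections. Mollify it in $(x,t)$, and average $Z(x,t,Q\nu)$ over $Q\in SO(N)$ against a smooth density concentrated near the identity. This produces smooth fields $Z_k$ satisfying \eqref{H1}, \eqref{H2}, with $Z_k\cdot\nu\to F$ locally uniformly. Smoothing $a$ in $(x,\nu)$ and multiplying on both sides by $P_\nu$ produces smooth $a_k\to a$ satisfying \eqref{H0} with constant $C$.

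We solve \eqref{reg} with these coefficients, with mollifications of $u_0$ as data and with $\eta_k\to0$. By Proposition \ref{prop main}, along a subsequence the solutions converge locally uniformly, for $\e=0$ and for every rational $\e\in(0,1]$. Call the limits $u$ and $u^\e$. As $k\to\infty$, the operator in \eqref{reg} converges to that of \eqref{LS}, with $F^\e$ in place of $F$, locally uniformly on $\{\nabla u\ne0\}$. Its terms are bounded by $C(|\nabla u|+|\nabla^2u|)$. Hence $u$ and $u^\e$ are viscosity solutions for $F$ and $F^\e$. They are $L$-Lipschitz in $x$ and H\"older continuous in $t$, and
\begin{equation}\label{close}
\|u-u^\e\|_\infty\le L\e .
\end{equation}
For $\e>0$, Theorem \ref{classical} applies to $F^\e$, so $u^\e$ is the unique solution for $F^\e$. Passing to a further subsequence, we obtain \eqref{close} for any given $\e\in(0,1]$.

Suppose that $u_0=\kappa$ on $\{\langle x\rangle\ge R_0\}$. Let $\theta$ be smooth, bounded and nondecreasing, with $\theta=0$ on $(-\infty,-1]$ and $\theta\ge2\|u_0\|_\infty$ on $[0,\infty)$. Since $\langle x\rangle$ is convex and $|F^\e|\le\Lambda$, the functions $\kappa\pm\theta(R_0+\Lambda t-\langle x\rangle)$ are a supersolution and a subsolution for $F^\e$. Hence $u^\e=\kappa$ outside $B_R$, where $R:=R_0+\Lambda T+1$. By \eqref{close}, the same holds for $u$.

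\noindent\textbf{Step 2.} We compare $u$ with an arbitrary subsolution $v^-$ such that $v^-(\cdot,0)\le u_0$. Choose $R'\ge R$ such that $v^-$ is spatially constant outside $B_{R'}$, and set
\[
\gamma_\e:=\sup\big\{|F-F^\e|(x,t,\nu):|x|\le R',\ t\in[0,T],\ \nu\in S^{N-1}\big\}.
\]
Since $F$ is continuous, $\gamma_\e\to0$. Test functions for $v^-$ have zero spatial gradient at contact points with $|x|>R'$. So $v^-$ is a subsolution for the forcing $F^\e+\gamma_\e$. Test functions for $u^\e$ have gradient at most $L$ at contact points. So $u^\e+L\gamma_\e t$ is a supersolution for the same forcing. This forcing is Lipschitz in $x$, and Theorem \ref{classical} gives
\[
v^-\le u^\e+L\gamma_\e t\le u+L(\e+\gamma_\e T).
\]
Letting $\e\to0$ we obtain $v^-\le u$. In the same way $u\le v^+$.

\noindent\textbf{Step 3.} For a general $u_0\in\mathscr C$, choose nonconstant smooth $g_j\in\mathscr C$, constant outside a fixed ball, with $\|g_j-u_0\|_\infty\le1/j$. Let $u_j$ be the corresponding solutions. Adding a constant preserves \eqref{LS}, so Step 2 gives $v^--1/j\le u_j\le v^++1/j$. Hence $v^-\le v^+$. Step 2 also shows that $(u_j)$ is a Cauchy sequence in the uniform norm, and its limit is a solution with datum $u_0$. \qed

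\subsection{Proof of Theorem \ref{thm meas}}
By Theorem \ref{thm cont}, for continuous coefficients the solution map is a contraction in the uniform norm. It is therefore enough to treat $u_0\in\mathscr C\cap C^2$. Fix an admissible approximation, and let $L$ and $R$ be as in the previous proof, for its common constant.

For coefficients which satisfy \eqref{H0}--\eqref{H2} with this constant and have a continuous forcing $G$, let $S[a,G]$ be the solution with datum $u_0$. Set $|G|_R(t):=\sup\{|G(x,t,\nu)|:|x|\le R,\ \nu\in S^{N-1}\}$. We use three facts. First, by \eqref{close},
\begin{equation}\label{f1}
\|S[a,G]-S[a,G^\e]\|_\infty\le L\e .
\end{equation}
Second, $S[a,G]\pm L\int_0^t|G-G'|_R$ are a supersolution and a subsolution for the forcing $G'$, as in Step 2 above. By Theorem \ref{thm cont},
\begin{equation}\label{f2}
\|S[a,G]-S[a,G']\|_\infty\le L\int_0^T|G-G'|_R\ud t .
\end{equation}
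Third, $S[a_k,G]\to S[a,G]$ uniformly for fixed $G$. This follows from equicontinuity, stability and uniqueness.

Fix $\e\in(0,1]$. By \eqref{conv}, $F_k^\e(x,\cdot,\nu)\to F^\e(x,\cdot,\nu)$ in $L^1(0,T)$ for every $(x,\nu)$. These functions are Lipschitz in $(x,\nu)$, uniformly in $k$ and $t$. Using a finite net, we obtain $\int_0^T|F_k^\e-F^\e|_R\ud t\to0$. For every $j$, the three facts now give
\[
\limsup_{k\to\infty}\big\|S[a_k,F_k]-S[a,F_j^\e]\big\|_\infty\le L\e+L\int_0^T|F^\e-F_j^\e|_R\ud t .
\]
The right-hand side is at most $2L\e$ for large $j$. As $\e$ is arbitrary, $S[a_k,F_k]$ is a Cauchy sequence. Interlacing two admissible approximations gives a third one, so the limit $u$ does not depend on the approximation.

Order preservation and invariance under relabeling pass to the limit. To obtain \eqref{lip} and \eqref{rate}, we take $a_k=a$ and the mollifications $Z_k$ of $Z$, which have the same constant $\Lambda$. Then $(a,Z_k^\e)$ is an admissible approximation of $(a,Z^\e)$, and we pass to the limit in \eqref{lip} and \eqref{f1}. \qed

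\subsection{Existence of distributional solutions}
To rule out a loss of area in the limit, we restart the approximation at many times. This device is due to Ilmanen \cite{Ilm94}, and it is available here because the limit is unique.

\begin{proof}[Proof of Theorem \ref{thm dist}]
Let $b_j$ be space-time mollifications of $b$. Set $\omega:=e^{-\langle x\rangle}$ and $e(t):=\int\omega|\nabla u(\cdot,t)|$. Recall that $u$ is Lipschitz in $x$ and extends continuously to $t=T$.

\noindent\textbf{Step 1.} Let $v$ solve \eqref{reg} with $a=P_\nu$, $Z=b_j$ and $\e=0$. With $n'=-\nabla v/W$ and $H=\Div n'$, the equation reads
\begin{equation}\label{iso}
\bd_tv=-WH-\chi(|n'|)\,b_j\cdot\nabla v .
\end{equation}
Integrating by parts,
\begin{equation}\label{area}
\frac{\mathrm d}{\mathrm dt}\int\omega W=\int(\omega H+n'\cdot\nabla\omega)\,\bd_tv\le-\frac12\int\omega WH^2+C\int\omega W .
\end{equation}
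A direct computation gives $\Div\big(W(I-n'\otimes n')\big)=-WHn'$. We test this identity with $\beta(v)\xi$, where $\beta\in C_c^\infty(\R)$. Since $(I-n'\otimes n')\nabla v=\eta^2W^{-2}\nabla v$, we obtain
\begin{equation}\label{firstvar}
\int\beta(v)\,(I-n'\otimes n'):\nabla\xi\;W=\int\beta(v)\,H\,\xi\cdot n'\,W+O(\eta^2).
\end{equation}

\noindent\textbf{Step 2.} Fix $s\in[0,T)$. Consider the viscosity solution with field $b_j$ which starts at time $s$ from $u(\cdot,s)*\rho_{1/j}$. By comparison and Theorem \ref{thm meas}, it converges to $u$ uniformly as $j\to\infty$. For fixed $j$, it is the limit of the solutions of \eqref{iso} as $\eta\to0$. Hence there are solutions of \eqref{iso} on $[s,T]$, with $j\to\infty$ and $\eta\to0$, which converge locally uniformly to $u$ and satisfy $\int\omega W(\cdot,s)\to e(s)$. By \eqref{area} and lower semicontinuity, $e^{-Ct}e(t)$ is nonincreasing.

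Now let $t_i:=iT/k$. On each interval $[t_i,t_{i+1})$ choose such a solution, started at $t_i$, with a common index $j(k)\ge k$ and with $\eta\le1/k$, so that
\[
|v-u|\le k^{-2}\ \text{ on }B_k,\qquad\int\omega W(\cdot,t_i)\le e(t_i)+k^{-2},\qquad\int\omega W(\cdot,t_{i+1})\ge e(t_{i+1})-k^{-2}.
\]
Call $v_k$ the resulting function on $[0,T)$, and set $\mathfrak m_k:=W_k\ud x\ud t$ and $\mathfrak m:=|\nabla u|\ud x\ud t$. Using \eqref{area} on each interval and summing over $i$, we get
\[
\limsup_k\int\omega\ud\mathfrak m_k\le\int\omega\ud\mathfrak m,\qquad\sup_k\int\omega H_k^2\ud\mathfrak m_k<\infty .
\]
For the first inequality we used that $e$ is Riemann integrable. Since $n_k'\mathfrak m_k=-\nabla v_k\rightharpoonup\nu\,\mathfrak m$, lower semicontinuity gives $\mathfrak m_k\rightharpoonup\mathfrak m$. Along a subsequence, $H_k\mathfrak m_k\rightharpoonup H\mathfrak m$ for some $H\in L^2(\mathfrak m)$. For every continuous field $\nu_*$ and every continuous $\varphi\ge0$ with compact support, we expand the square and use $|n_k'|\le1$ to find
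\[
\limsup_k\int\varphi\,|n_k'-\nu_*|^2\ud\mathfrak m_k\le\int\varphi\,|\nu-\nu_*|^2\ud\mathfrak m .
\]
Choosing $\nu_*$ close to $\nu$ in $L^2(\mathfrak m)$, we can pass to the limit in \eqref{firstvar}:
\begin{equation}\label{lim1}
\int\beta(u)\,P_\nu:\nabla\xi\ud\mathfrak m=\int\beta(u)\,H\,\xi\cdot\nu\ud\mathfrak m .
\end{equation}

\noindent\textbf{Step 3.} Let $\mathcal B(r):=\int_{-\infty}^r\beta$. We multiply \eqref{iso} by $\beta(v_k)\varphi$ and integrate. The jumps at the times $t_i$ contribute $O(1/k)$. The factor $\chi$ can be dropped, because $|(1-\chi)\nabla v_k|\le\eta$. By \eqref{H1} and \eqref{H2}, $\Div(\varphi b_j)$ is bounded in $L^1$. Since $v_k\to u$ locally uniformly, with $j=j(k)$ we have
\[
\iint\varphi\,b_j\cdot\nabla\mathcal B(v_k)=-\iint\mathcal B(u)\Div(\varphi b_j)+o(1)=\iint\varphi\,b\cdot\nabla\mathcal B(u)+o(1).
\]
Therefore
\begin{equation}\label{lim2}
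\iint\mathcal B(u)\,\bd_t\varphi+\int\mathcal B(u_0)\,\varphi(\cdot,0)=\int\beta(u)\,(H-b\cdot\nu)\,\varphi\ud\mathfrak m .
\end{equation}
We have $\mathcal B(u)=\int\beta(s)\mathbf 1_{\{u>s\}}\ud s$. We apply the coarea formula in \eqref{lim1} and \eqref{lim2}, and let $\xi,\varphi$ range in countable dense families. Since $\beta$ is arbitrary, the stated identities hold for a.e.\ $s$. The integrability of $1+H^2$ also follows from the coarea formula, as $\mathfrak m$ is finite.
\end{proof}

\subsection{Riemannian metrics and minimizing movements}
We need two ways of producing fields which satisfy \eqref{H1} and \eqref{H2}.

\begin{lemma}\label{lem fields}
\begin{itemize}
\item[i)] Let $h(x,\nu)$ be Lipschitz in $x$, with $\nabla_xh$ bounded and Lipschitz in $\nu$. Let $q(x,\nu)$ be a bounded Lipschitz field with $q\cdot\nu=0$. Then $q\cdot\nabla_xh=Y\cdot\nu$ for a field $Y$ which is bounded, Lipschitz in $\nu$, and has bounded divergence in $x$.
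\item[ii)] If $Z$ satisfies \eqref{H1}, \eqref{H2} and $\psi(x,\nu)\ge0$ is bounded and Lipschitz, then $\psi Z$ satisfies \eqref{H1}, \eqref{H2} with a larger constant.
\end{itemize}
\end{lemma}

\begin{proof}
For i), take $Y^j:=\Omega^{jl}\bd_lh$ with $\Omega^{jl}:=\nu^jq^l-q^j\nu^l$. Since $\Omega$ is antisymmetric, $\Div_xY=\bd_j\Omega^{jl}\,\bd_lh$, as one sees by mollifying $h$. For ii), use $\Div(\psi Z^\e)=\psi\Div Z^\e+\nabla\psi\cdot Z^\e\ge-C$ and let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor scal}]
We sum over repeated indices, and we write $\Gamma^k_{ij}$ for the Christoffel symbols. The distributional scalar curvature is
\begin{equation}\label{scal}
\Scal_g=\bd_kU^k+Q,\qquad U^k:=g^{ij}\Gamma^k_{ij}-g^{ik}\Gamma^j_{ij}=g^{ij}g^{kl}(\bd_ig_{jl}-\bd_lg_{ij}),
\end{equation}
where $Q$ is quadratic in $\nabla g$, hence bounded. The hypothesis thus gives $\Div U\ge-C$, with $C$ depending on the quantities in the statement. Let $m^l:=g^{lk}\nu_k$. The level set equation of mean curvature flow in the metric $g$ is \eqref{LS} with
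\[
a^{ij}=g^{ij}-\frac{m^im^j}{m\cdot\nu},\qquad F=a^{ij}\Gamma^k_{ij}\nu_k=a^{ij}m^l\Big(\bd_ig_{jl}-\frac12\bd_lg_{ij}\Big).
\]
Since $a\xi\cdot\xi$ is the squared $g^{-1}$-distance from $\xi$ to $\R\nu$, \eqref{H0} holds. The contraction of $\bd_ig_{jl}-\bd_lg_{ij}$ with $m^im^jm^l$ vanishes, so $U\cdot\nu=a^{ij}m^l(\bd_ig_{jl}-\bd_lg_{ij})$. Therefore
\[
F=\tfrac12\,U\cdot\nu+\tfrac12\,a^{ij}m^l\,\bd_ig_{jl}.
\]
As $a^{ij}\nu_i=0$, the last term is a sum of terms as in Lemma \ref{lem fields} i). Hence $F=(\frac12U+Y)\cdot\nu$ with $\Div_xY$ bounded, and \eqref{H1}, \eqref{H2} hold.

For the last claim, $\nabla g_k$ converges to $\nabla g$ weakly$^*$ in $L^\infty$. The function $F_k$ is linear in $\nabla g_k$, with coefficients which converge locally uniformly. So \eqref{conv} holds, and Theorem \ref{thm meas} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor mm}]
The level set equation of \eqref{aniso} is \eqref{LS} with $a=\psi\nabla_p^2\phi$ and $F=\psi(f-\Div_x\nabla_p\phi)$. By assumption, \eqref{H0} holds and $F$ is continuous. Euler's identity $\nu\cdot\nabla_p\phi=\phi$ gives
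\[
\Div_x\nabla_p\phi=\nu\cdot\nabla_x\phi+\sum_{i=1}^N(P_\nu e_i)\cdot\nabla_x\bd_{p_i}\phi .
\]
By Lemma \ref{lem fields} i), the sum equals $Y\cdot\nu$ with $\Div_xY$ bounded. Thus $F=Z\cdot\nu$ with $Z:=\psi\,(f\nu-\nabla_x\phi-Y)$. By \eqref{laplace} and Lemma \ref{lem fields} ii), this field satisfies \eqref{H1} and \eqref{H2}.

Let $u^\pm$ be the half-relaxed limits of $u_h^\pm$. It is proved in \cite[Theorem 1.3 and Section 4.2]{CDM} that $u^+$ is a subsolution and $u^-$ a supersolution, both spatially constant outside a compact set, with $u^\pm(\cdot,0)=u_0$ and $u_h^-\le u_h^+$. Theorem \ref{thm cont} gives $u^+\le u^-$. Hence both limits equal the solution, and the convergence is locally uniform.
\end{proof}

We end with two remarks on the range of the results.

\begin{oss}\label{rmk sharp}
Theorem \ref{thm cont} fails if \eqref{H2} is replaced by $\Div Z\in L^q$ with $q<\infty$. Take $\alpha\in(1-1/q,1)$ and $b(x)=\beta(|x|)\,x/|x|$, where $\beta$ has compact support in $(0,\infty)$, is smooth away from $1$, and
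\[
\beta(r)=\frac{N-1}r+|r-1|^\alpha\qquad\text{for }r\in[\tfrac12,\tfrac32].
\]
Then $b\in C^{0,\alpha}\cap W^{1,q}$, and under \eqref{drift} the radius of a centered ball evolves by $\dot r=|r-1|^\alpha$. The characteristic function of the open unit ball is a stationary supersolution. Let $r(t)$ be the strictly increasing solution with $r(0)=3/4$. As long as $r(t)<3/2$, the characteristic function of $\overline B_{r(t)}$ is a subsolution. The two functions are separated at $t=0$ by an element of $\mathscr C$, but $r(t)>1$ after a finite time.
\end{oss}

\begin{oss}
For discontinuous $F$, Theorem \ref{thm meas} gives uniqueness among limits of admissible approximations. We do not know whether every Brakke flow solving \eqref{drift}, with $b$ bounded and divergence free, stays inside the level set flow constructed here. Moreover, the proof of Lemma \ref{lem lower} uses the uniform ellipticity of $a$, so it does not cover crystalline anisotropies.
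\end{oss}

\end{document}
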